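\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=28mm,vmargin={30mm,35mm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\Poly}[1]{\mathbb{P}^{#1}}
\newcommand{\Pe}{\mathrm{Pe}}
\newcommand{\DIV}{\nabla{\cdot}}
\newcommand{\ADV}{(\beta{\cdot}\nabla)}
\newcommand{\ra}{\mathrm{a}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\rn}{\mathrm{n}}
\newcommand{\rs}{\mathrm{s}}
\newcommand{\tnorm}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}

\title{A Reynolds-robust multigrid method of optimal complexity\\ for the Oseen problem with reaction}
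\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a multigrid solver for Hybrid High-Order discretizations of the Oseen equations with a positive reaction coefficient.
We prove that it halves the error in $\mathcal O(N)$ operations, $N$ being the number of unknowns, with a constant independent of both the meshsize and the viscosity.
The result holds for every polynomial degree, on polygons and polyhedra with no-slip walls, and for every Lipschitz divergence-free advection field tangent to the boundary; streamlines may be closed or chaotic.
When the mesh P\'eclet number exceeds one, the scheme includes a jump penalty that preserves its order.
The coarse operators are Lagrange--Galerkin steps whose length is governed by a P\'eclet number attached to each level.
The analysis shows that the consistency error between consecutive levels is bounded, in both of its arguments, by the dissipation.
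No elliptic regularity is used.
\end{abstract}

\section{Introduction}

Multigrid methods have been known since the 1970s to solve discrete elliptic problems at a cost proportional to the number $N$ of unknowns \cite{Br77,Ha}, and solvers of the same quality are available for the Stokes problem \cite{ESW}.
The situation is different for the Oseen problem, which has to be solved at each Picard iteration or semi-implicit time step for the Navier--Stokes equations.
When the viscosity $\nu$ is small, errors that vary slowly along streamlines are damped mainly by numerical dissipation.
A coarse mesh has the wrong amount of it, and the coarse correction loses its efficiency.
If the flow recirculates, downstream relaxation does not repair this defect.
The difficulty is analyzed in \cite{BrY,Ya} and is among the barriers to optimal efficiency listed by Brandt \cite{Br98}.
It raises a long-standing question:
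\emph{can the discrete Oseen problem with a general recirculating flow be solved in $\mathcal O(N)$ operations per digit, uniformly in the meshsize $h$ and in $\nu$?}

The available results give partial answers.
Block preconditioners have mesh-independent bounds that deteriorate as $\nu\to0$ \cite{ES,ESW}.
For a fixed positive reaction coefficient, preconditioning with the symmetric part leads to a bound of order $\min(\nu^{-1/2},h^{-1})$ on the number of iterations.
Augmented Lagrangian methods are remarkably robust in computations \cite{BO06,FMW}, but the robust bounds of \cite{BO11} take the solution of the velocity block for granted.
For scalar advection--diffusion, robust multigrid convergence is proved in \cite{OR} for a constant flow aligned with the grid.
General flows are covered, in nearly linear time, by the randomized solvers for directed Laplacians \cite{C17,C18}.
These require an M-matrix, which excludes both high-order schemes and the incompressibility constraint.
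We are not aware of any bound for the Oseen system that is uniform in $\nu$ and linear, or nearly linear, in $N$.

Our starting point is the error analysis of Hybrid High-Order (HHO) methods by Aghili and Di Pietro \cite{AD}, which builds on the scalar study \cite{DDE}; see \cite{CD} for later developments.
In \cite{AD}, the advective form is written as a skew-symmetric term plus a least-squares penalty on face-element differences.
Up to a term of order zero, its consistency error acts on the test function only through these differences.
It can therefore be absorbed by the viscous or by the numerical dissipation, and a P\'eclet number tells which.
The solution of the linear system is not studied there, apart from static condensation.

In this work we apply the same principle to compare two consecutive levels of a multigrid hierarchy, with a P\'eclet number attached to each length scale.
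This answers the above question affirmatively for every fixed reaction coefficient $\mu>0$, as assumed in \cite{AD}.
In the unsteady setting, this corresponds to time steps of order one, that is, to Courant numbers of order $h^{-1}$.
The limits of the result are listed in Remark \ref{rem:scope}.

Several ingredients come from earlier work.
Matching the truncation errors of fine and coarse operators is advocated in \cite{Ya}.
The closest algorithmic idea is that of De Sterck, Falgout and Krzysik \cite{DFK}, who use semi-Lagrangian coarse operators with adjusted dissipation for the parallel-in-time integration of scalar advection.
Passing from $I-W$ to $I-W^m$ is the basic step of \cite{PS,C17}, and measuring nonsymmetric perturbations against the symmetric part is taken from \cite{C17}.
Our discrete transport is the area-weighting method of \cite{MPS}, and polynomial acceleration between levels goes back to \cite{AV}.
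What is new is a comparison of consecutive levels with constants independent of the coarsening ratio, valid for variable flows, walls and incompressibility.

The material is arranged as follows.
Sections \ref{sec:continuous} and \ref{sec:setting} introduce the continuous problem and the discrete setting.
Section \ref{sec:discrete} describes the scheme and the solver, and states the main results, Theorems \ref{thm:two-level} and \ref{thm:solver}.
They are proved in Section \ref{sec:proofs}.
A smoothing lemma for solenoidal fields is established in Appendix \ref{sec:smoothing}.

\section{Continuous problem}\label{sec:continuous}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polytope.
We look for a velocity $u$ and a zero-mean pressure $p$ such that
\begin{equation}\label{eq:oseen}
-\nu\Delta u+\ADV u+\mu u+\nabla p=f,\quad \DIV u=0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
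\end{equation}
The field $\beta$ is Lipschitz continuous on $\overline\Omega$, divergence-free, and tangent to $\partial\Omega$.
After dividing the momentum equation by a constant, we can assume that
\[
|\beta(x)|\le1,\qquad|\beta(x)-\beta(y)|\le|x-y|,\qquad 0<\nu\le1,\qquad0<\mu\le1 .
\]
We write $(\cdot,\cdot)_X$ and $\|\cdot\|_X$ for the product and norm of $L^2(X)$, and drop the index when $X=\Omega$.

A Lipschitz field tangent to the faces of $\Omega$ has a flow that preserves $\Omega$.
The flow $\Phi_t$ of $\beta$ also preserves volume.
Hence $\sT_tu:=u\circ\Phi_{-t}$ defines a unitary group on $L^2(\Omega)^d$, which solves $\partial_tu+\ADV u=0$.
Finally, we fix a polynomial degree $k\ge0$ and set
\[
Z:=\{w\in H^{k+1}(\Omega)^d\cap H^1_0(\Omega)^d:\ \DIV w=0\}.
\]

\section{Discrete setting}\label{sec:setting}

We fix a conforming simplicial mesh of $\Omega$ and consider its successive uniform refinements, which are nested, shape-regular and quasi-uniform.
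The mesh obtained after $i$ refinements is said to have size $2^{-i}$.
The problem is discretized on the mesh $\cT_0$ of size $h$.
Given a power of two $q\ge128$, we denote by $\cT_j$ the mesh of size $H_j:=q^jh$, as long as $H_j\le1$.
Its internal faces are collected in $\cF_j^{\rm i}$, and the faces of an element $T$ in $\cF_T$, with outward normals $n_{TF}$.

The notation $a\lesssim b$ stands for $a\le Cb$, where $C$ depends only on $\Omega$, the initial mesh and $k$; $a\simeq b$ stands for the two-sided bound.
\emph{In particular, $C$ is independent of $h$, $\nu$, $\mu$, $\beta$, $j$ and $q$.}
Standard trace, inverse and approximation inequalities are used without further mention.

Let $V_j:=\Poly{k}(\cT_j)^d$ be the space of broken polynomial fields of degree $\le k$, and let $Q_j$ be the zero-mean subspace of $\Poly{k}(\cT_j)$.
The hybrid space is
\[
U_j:=\{v=((v_T)_T,(v_F)_F):\ v_T\in\Poly{k}(T)^d,\ v_F\in\Poly{k}(F)^d,\ v_F=0\text{ on }\partial\Omega\}.
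\]
We set $N:=\dim(U_0\times Q_0)$ and $N_j:=\dim U_j\simeq q^{-dj}N$.
The interpolate $I_jw\in U_j$ of $w\in H^1_0(\Omega)^d$ collects the $L^2$-projections $\pi_Tw$ and $\pi_Fw$.
For $v\in U_j$, let $v_\cT\in V_j$ be the field of element unknowns, and let $v_F^\sharp$ be the difference between $v_F$ and the average of the two traces of $v_\cT$ on $F\in\cF_j^{\rm i}$.
We equip $U_j$ with the inner product associated with
\[
\|v\|^2:=\|v_\cT\|^2+\|v^\sharp\|^2,\qquad\|v^\sharp\|^2:=H_j\sum_{F\in\cF_j^{\rm i}}\|v_F^\sharp\|_F^2 ,
\]
and we identify $V_j$ with the subspace $\{v^\sharp=0\}$.
Symmetric bilinear forms will be defined through their quadratic forms.
With $[\cdot]$ denoting the jump across a face, we set
\[
\delta(v)^2:=\sum_{T\in\cT_j}\sum_{F\in\cF_T}\|v_F-v_T\|_F^2,\qquad
\rs_j(v,v):=\delta(v)^2+\sum_{F\in\cF_j^{\rm i}}\sum_{i=1}^kH_j^{2i}\|[\partial_n^iv_\cT]\|_F^2 .
\]

The discrete divergence $D_j:U_j\to Q_j$ is defined by
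\[
(D_jv,\psi)_T=-(v_T,\nabla\psi)_T+\sum_{F\in\cF_T}(v_F{\cdot}n_{TF},\psi)_F\qquad\forall T\in\cT_j,\ \forall\psi\in\Poly{k}(T).
\]
Since $D_jI_jw$ is the projection of $\DIV w$, it vanishes for $w\in Z$.
From $\|v\|^2\simeq\|v_\cT\|^2+H_j\sum_F\|v_F\|_F^2$, we see that the adjoint of $D_j$ satisfies
\[
\|D_j^*\psi\|^2\simeq\|\nabla_\cT\psi\|^2+H_j^{-1}\sum_{F\in\cF_j^{\rm i}}\|[\psi]\|_F^2 ,
\]
where $\nabla_\cT$ is the broken gradient.
The right-hand side is a discrete Poisson energy, for which optimal preconditioners are classical.
One can combine Jacobi relaxation, by the auxiliary space method \cite{Xu}, with the BPX preconditioner for continuous piecewise affine functions \cite{BPX,BY}.
This gives symmetric positive definite operators $C_j$ on $Q_j$, set up and applied in $\mathcal O(N_j)$ operations, such that
\begin{equation}\label{eq:C}
(C_j^{-1}\psi,\psi)\simeq\|D_j^*\psi\|^2,\qquad\text{and hence}\qquad(C_jD_jv,D_jv)\simeq\dist(v,\ker D_j)^2 .
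\end{equation}

All the levels will be compared in one Hilbert space, the orthogonal sum
\[
\cH:=L^2(\Omega)^d\oplus\{v^\sharp:\ v\in U_0\}\ \supset\ U_0\supset V_0\supset V_1\supset\cdots
\]
Its product and norm are still denoted by $(\cdot,\cdot)$ and $\|\cdot\|$.
We write $\Pi_U$ and $\Pi_j$ for the orthogonal projectors onto $U_0$ and $V_j$, and we extend $\sT_t$ by the identity on the second summand.

\section{Discrete problem and solver}\label{sec:discrete}

This section contains the scheme, the components of the multigrid method, and the statements of the main results.

\subsection{Discrete problem}

For $v\in U_0$ and $T\in\cT_0$, the velocity reconstruction $r_Tv\in\Poly{k+1}(T)^d$ has the same mean as $v_T$.
It is defined, together with the advective derivative $G_Tv\in\Poly{k}(T)^d$, by
\begin{alignat*}{2}
(\nabla r_Tv,\nabla y)_T&=(\nabla v_T,\nabla y)_T+\sum_{F\in\cF_T}(v_F-v_T,\nabla y\,n_{TF})_F&\qquad&\forall y\in\Poly{k+1}(T)^d,\\
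(G_Tv,y)_T&=(\ADV v_T,y)_T+\sum_{F\in\cF_T}(\beta_{TF}(v_F-v_T),y)_F&&\forall y\in\Poly{k}(T)^d,
\end{alignat*}
where $\beta_{TF}:=\beta{\cdot}n_{TF}$.
The symmetric viscous form is given by
\[
\ra_\nu(v,v):=\nu\sum_T\Big(\|\nabla r_Tv\|_T^2+\sum_{F\in\cF_T}h_F^{-1}\|\pi_F(r_Tv-v_F)-\pi_T(r_Tv-v_T)\|_F^2\Big),
\]
with $h_F$ the diameter of $F$.
We only need the following property \cite[Lemma 4]{DEL}:
\begin{equation}\label{eq:visc}
\ra_\nu(v,v)\simeq\nu\big(\|\nabla_\cT v_\cT\|^2+h^{-1}\delta(v)^2\big).
\end{equation}
The skew-symmetric advective form is
\begin{equation}\label{eq:skew}
\begin{aligned}
\rn_h(u,v)&:=\frac12\sum_T\big((G_Tu,v_T)_T-(u_T,G_Tv)_T\big)\\
&\phantom{:}=-\sum_T(u_T,G_Tv)_T-\frac12\sum_T\sum_{F\in\cF_T}(\beta_{TF}(u_F-u_T),v_F-v_T)_F .
\end{aligned}
\end{equation}
The second line follows from an integration by parts, since $\sum_T\sum_{F\in\cF_T}(\beta_{TF}u_F,v_F)_F=0$.
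With $\sigma:=0$ if $\nu\ge h$ and $\sigma:=1$ if $\nu<h$, we set
\[
\ra_h(u,v):=\ra_\nu(u,v)+\rn_h(u,v)+\frac12\sum_T\sum_{F\in\cF_T}(|\beta_{TF}|(u_F-u_T),v_F-v_T)_F+\mu(u_\cT,v_\cT)+\sigma\rs_0(u,v).
\]
Let $A_h$ be the operator on $U_0$ such that $(A_hu,v)=\ra_h(u,v)$.
The discrete problem consists in finding $(u_h,p_h)\in U_0\times Q_0$ such that
\begin{equation}\label{eq:discrete}
\bS(u_h,p_h)=(\Pi_0f,0),\qquad\text{where}\quad\bS(v,p):=(A_hv-D_0^*p,\ D_0v).
\end{equation}

\begin{remark}[The additional penalty]
For $\nu\ge h$, \eqref{eq:discrete} is exactly the scheme of \cite{AD}.
For $\nu<h$ we have added $\rs_0$, which penalizes derivative jumps as in \cite{BFH,Bu} and makes the numerical dissipation act in all directions.
Its contribution to the consistency error is $|\rs_0(I_0u,v)|\lesssim h^{k+\frac12}|u|_{H^{k+1}}\ra_h(v,v)^{\frac12}$.
This is the order obtained in \cite{AD} for dominant advection.
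\end{remark}

\subsection{Reference times, P\'eclet numbers, and dissipation norms}

We attach to level $j$ a damping rate and a P\'eclet number:
\[
\lambda_j:=\frac{\nu}{H_j^2}+\frac{h^{2k+1}}{H_j^{2k+2}},\qquad\Pe_j:=\frac{h^{2k+1}}{\nu H_j^{2k}} .
\]
The two terms in $\lambda_j$ are the rates at which one expects viscosity and the \emph{fine} stabilization to damp oscillations of wavelength $H_j$.
Their ratio is $\Pe_j$, and $\Pe_0=h/\nu$.
Let $\tau_0:=\lambda_0^{-1}=h^2/(\nu+h)$, and let $\tau_j$ be the largest number of the form $2^i\tau_0$ not exceeding $\lambda_j^{-1}$.
Then $m_j:=\tau_{j+1}/\tau_j$ is an integer, and
\begin{equation}\label{eq:times}
\tau_0\le h,\qquad\nu\tau_j\le H_j^2,\qquad\tfrac12q^2\le m_j\le2q^{2k+2}.
\end{equation}
The last level $J$ is the largest $j$ such that $H_j\le1$ and $\tau_j\le1$.
For $0\le j\le J$, the dissipation form on $U_j$ is
\[
\rd_j(v,v):=H_j\rs_j(v,v)+\nu\tau_j\|\nabla_\cT v_\cT\|^2+(C_jD_jv,D_jv)\lesssim\|v\|^2 .
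\]
The analysis is carried out in the following Hilbert norms $\|\cdot\|_j$ on $\cH$:
\begin{gather*}
\rho_j(w)^2:=\nu\tau_j|w|_{H^1}^2+H_j^{2k+2}|w|_{H^{k+1}}^2,\qquad
K_j(u)^2:=\inf_{w\in Z}\big(\|u-w\|^2+\rho_j(w)^2\big),\\
\|u\|_j^2:=K_j(u)^2+\tau_j\|u\|^2 .
\end{gather*}
Notice that $K_j$ is a seminorm, that $K_j(u)\le\|u\|$, and that $\tau_j^{1/2}\|u\|\le\|u\|_j\le\sqrt2\|u\|$.

\subsection{Level operators}

Each level carries an operator $W_j$ that advances a damped transport problem by the time $\tau_j$.
On the finest level, we use a shifted and augmented velocity operator and a Taylor polynomial of fixed degree $r$:
\begin{equation}\label{eq:W0}
\cA:=\big(\tau_0(A_h+I)+D_0^*C_0D_0\big)\Pi_U+(I-\Pi_U),\qquad W_0:=\sum_{i=0}^r\frac{(-\cA)^i}{i!}.
\end{equation}
Both operators leave $U_0$ invariant, and only their restrictions to $U_0$ are computed.

On the other levels we translate each element $T$ by a vector $b_T$.
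Let $x_T$ be the barycenter of $T$.
For $T\in\cT_0$, we set $b_T:=\tau_0\beta(x_T)$.
For $T\in\cT_{j+1}$, we set
\begin{equation}\label{eq:bT}
y_0:=x_T,\qquad y_{i+1}:=y_i+b_{T_i},\qquad b_T:=y_{m_j}-x_T,
\end{equation}
where $T_i\in\cT_j$ is a closed element containing a point of $\overline\Omega$ nearest to $y_i$.
For $1\le j\le J$, the operators $\widetilde\sT_j$ and $S_j$ on $V_j$ are defined by
\[
(\widetilde\sT_ju,v):=\sum_{T\in\cT_j}\int_Tu(x){\cdot}v(x+b_T)\,dx,\qquad(S_ju,v):=\rd_j(u,v),
\]
with $v$ extended by zero outside $\Omega$.
We fix $c_0\simeq1$ such that $c_0S_j\le I$ and set, for a constant $c_1>0$,
\begin{equation}\label{eq:Wj}
W_j:=(1+c_1\tau_j)^{-1}\,\widetilde\sT_j(I-c_0S_j)\Pi_j .
\end{equation}

\subsection{Multigrid cycle}

We define approximate inverses $B_j$ of $I-W_j$.
They depend on a polynomial $P$ and on two integers $\ell$ and $\ell'$.
On the last level, $B_J:=(I-W_J)^{-1}$ if $qH_J>1$, and $B_J:=\sum_{i<\ell'}W_J^i$ otherwise.
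For $j<J$, let
\[
X_j:=I-W_j^{m_j}.
\]
To compute $B_jg$, we form $\overline g:=\sum_{i<m_j}W_j^ig$, start from $u=0$, and perform $\ell$ times the update
\begin{equation}\label{eq:cycle}
u\leftarrow u+P(B_{j+1}X_j)B_{j+1}(\overline g-X_ju).
\end{equation}
If $g=(I-W_j)v$, then $\overline g=X_jv$. Consequently,
\begin{equation}\label{eq:error.op}
I-B_j(I-W_j)=\big(I-P(B_{j+1}X_j)B_{j+1}X_j\big)^\ell .
\end{equation}

\subsection{Main results}

The first result compares $m_j$ steps on one level with a single step on the next.

\begin{theorem}[Two-level comparison]\label{thm:two-level}
There are $r$, $c_1$ and $\kappa$, depending only on $\Omega$, the initial mesh and $k$, such that the following holds.
For all $0\le j<J$ and all $u,v\in\cH$, with $Y_j:=I-W_{j+1}$,
\[
\min\big((X_ju,u),(Y_ju,u)\big)\ge\kappa^{-1}\|u\|_{j+1}^2,\qquad|((X_j-Y_j)u,v)|\le\kappa\|u\|_{j+1}\|v\|_{j+1}.
\]
\end{theorem}
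\begin{proof}
See Section \ref{sec:proof.two-level}.
\end{proof}

Since $\kappa$ does not depend on $q$, the number of recursive calls will grow only like $\log q$, while the size of the problem is divided by $q^d$.
This leads to linear complexity.
We measure the algebraic error in the norm
\[
\tnorm{(v,p)}^2:=\ra_h(v,v)+\|v\|^2+\tau_0^{-1}\dist(v,\ker D_0)^2+\tau_0\|D_0^*p\|^2 ,
\]
which dominates the energy norm of the velocity.
Operations are counted in real arithmetic, integer parts included.
The matrix of \eqref{eq:discrete} and the values $\beta(x_T)$, $T\in\cT_0$, are given.

\begin{theorem}[Robust convergence and optimal complexity]\label{thm:solver}
The parameters $q$, $P$, $\ell$ and $\ell'$ can be chosen depending only on $\Omega$, the initial mesh and $k$, so that the cycle $B_0$ yields a linear operator $\bB$ on $U_0\times Q_0$ with the following properties:
\begin{enumerate}
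\item[(i)] \emph{Contraction.} For all $x\in U_0\times Q_0$, $\tnorm{x-\bB\bS x}\le\frac12\tnorm{x}$.
\item[(ii)] \emph{Cost.} Setting up $\bB$ takes $\lesssim N$ operations, and applying it takes $\lesssim\mu^{-1}\log(2/\mu)\,N$ operations.
\end{enumerate}
Hence, for fixed $\mu$, the error in the solution of \eqref{eq:discrete} is reduced by a factor $\varepsilon\le\frac12$ in $\mathcal O(N\log\frac1\varepsilon)$ operations, uniformly in $h$, $\nu$ and $\beta$.
\end{theorem}
\begin{proof}
See Section \ref{sec:proof.solver}, where $\bB$ is constructed.
\end{proof}

\begin{remark}[Scope]\label{rem:scope}
The bound is not uniform as $\mu\to0$, and the case $\mu=0$ is not settled here.
Nor do we cover inflow boundaries, locally refined meshes, or the scheme without $\rs_0$ when $\nu<h$.
The parameters provided by the proof are not explicit and are presumably large.
Theorem \ref{thm:solver} is a statement on complexity; we make no claim about practical performance.
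\end{remark}

\section{Proofs}\label{sec:proofs}

We first study the dissipation norms and the transport operators, and then prove the two theorems.

\subsection{Preliminary results}

Set $n:=2k+2$.
When the level $j$ is clear from the context, we write $H:=H_j$ and $[w]_l:=H^l|w|_{H^l(\Omega)}$.
Since $H\le1$, interpolation between Sobolev seminorms gives
\begin{equation}\label{eq:interp}
[w]_l\lesssim[w]_a+[w]_b\qquad\text{for }0\le a\le l\le b\le n.
\end{equation}

We need a smooth partition of unity $(\varphi_a)$ on $\overline\Omega$, indexed by the vertices of $\cT_j$.
Extend the hat function of the vertex $a$ to a function $\chi_a$ on $\mathbb R^d$ with Lipschitz constant $\lesssim H^{-1}$.
Mollify $\max(0,\chi_a-\frac1{2d+2})$ at a small fixed multiple of the scale $H$, and divide by the sum over $a$, which is $\gtrsim1$ on $\overline\Omega$.
Then $|\nabla^l\varphi_a|\lesssim H^{-l}$ for each fixed $l$, and $\varphi_a$ vanishes in a neighborhood of every closed element or face that does not contain $a$.

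\begin{lemma}[Characterization of the dissipation norms]\label{lem:norms}
Let $0\le j\le J$.
\begin{enumerate}
\item[(i)] For all $u\in\cH$, $K_j(u)^2\simeq\|u-\Pi_ju\|^2+\rd_j(\Pi_ju,\Pi_ju)$. For all $v\in U_0$, $K_0(v)^2\simeq\rd_0(v,v)$.
\item[(ii)] Every $u\in\cH$ has a \emph{regular part} $w\in Z\cap H^n(\Omega)^d$ on level $j$, which satisfies
\[
\|u-w\|+\rho_j(w)+\sum_{l=k+1}^n[w]_l\lesssim K_j(u),\qquad\sum_{l=0}^n[w]_l\lesssim\|u\|.
\]
\item[(iii)] For all $w\in Z$, $K_j(w)\lesssim[w]_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $v\in U_j$.
Since $v_\cT$ has degree $\le k$ and $\nu\tau_j\le H^2$, the field $w$ given by Lemma \ref{lem:smoothing} satisfies
\begin{equation}\label{eq:smooth}
\|v_\cT-w\|+\rho_j(w)+\sum_{l=k+1}^n[w]_l\lesssim\rd_j(v,v)^{\frac12}.
\end{equation}
Moreover, $\|v^\sharp\|^2\lesssim H\delta(v)^2\le\rd_j(v,v)$.
Conversely, let $w\in Z$ be arbitrary.
Its derivatives of order $\le k$ have no jumps, and $D_jI_jw=0$.
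Approximation and inverse inequalities thus give
\begin{equation}\label{eq:approx}
\|w-\Pi_jw\|+\|(I_jw)^\sharp\|+\rd_j(I_jw,I_jw)^{\frac12}\lesssim\min([w]_1,\rho_j(w)).
\end{equation}
It follows that
$\rd_j(v,v)^{1/2}\lesssim\|v-I_jw\|+\rho_j(w)\lesssim\|v_\cT-w\|+\|v^\sharp\|+\rho_j(w)$.
We have proved
\[
\rd_j(v,v)\simeq K_j(v_\cT)^2+\|v^\sharp\|^2\qquad\forall v\in U_j .
\]
For $j=0$, the right-hand side equals $K_0(v)^2$.
By \eqref{eq:approx} we also have $\|u-\Pi_ju\|\lesssim K_j(u)$, so that $K_j(u)\simeq\|u-\Pi_ju\|+K_j(\Pi_ju)$.
This proves (i).
For (ii), apply \eqref{eq:smooth} to $v=\Pi_ju$, and use \eqref{eq:interp} and $K_j(u)\le\|u\|$ for the second bound.
For (iii), write $K_j(w)\le\|w-\Pi_jw\|+K_j((I_jw)_\cT)$ and use \eqref{eq:approx}.
\end{proof}

\begin{lemma}[Change of level]\label{lem:level}
For $0\le j<J$, $w\in Z$ and $u\in\cH$,
\[
m_j\rho_j(w)^2\le2\rho_{j+1}(w)^2,\qquad\|u\|_j\le\|u\|_{j+1}\lesssim m_j^{\frac12}\|u\|_j .
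\]
\end{lemma}
\begin{proof}
The first two inequalities follow from the definitions and \eqref{eq:times}.
For the last one, since $K_{j+1}(u)\le\|u-w\|+K_{j+1}(w)$, it suffices to prove that $K_{j+1}(w)^2\lesssim m_j\rho_j(w)^2$ for $w\in Z$.
We distinguish two regimes.

If $\Pe_{j+1}<1$, then $H_{j+1}^2\le4\nu\tau_{j+1}$, and Lemma \ref{lem:norms}(iii) gives
\[
K_{j+1}(w)^2\lesssim\nu\tau_{j+1}|w|_{H^1}^2\le m_j\rho_j(w)^2 .
\]
If $\Pe_{j+1}\ge1$, then $\lambda_j/\lambda_{j+1}\ge\frac12q^{2k+2}$. Hence $m_j\ge\frac14q^{2k+2}$ and
\[
K_{j+1}(w)^2\le\rho_{j+1}(w)^2\le4m_j\rho_j(w)^2 .\qedhere
\]
\end{proof}

The group $\sT_t$ preserves neither smoothness nor the divergence constraint.
The next lemma provides nearby trajectories that preserve both.

\begin{lemma}[Regular trajectories]\label{lem:traj}
Let $w$ be the regular part of $u\in\cH$ on level $j$.
There is a curve $w(t)\in Z$ with $w(0)=w$ such that, for $|s|,|t|\le\tau_j$,
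\begin{gather}
\rho_j(w(t))+\tau_j^{\frac12}\|w(t)\|\lesssim\|u\|_j,\label{eq:traj1}\\
\|\partial_tw(t)+\ADV w(t)\|\lesssim\|u\|,\qquad\|w(t)-\sT_{t-s}w(s)\|\lesssim|t-s|\,\|u\|.\label{eq:traj2}
\end{gather}
In particular, $\|\sT_tu\|_j\lesssim\|u\|_j$ for $|t|\le\tau_j$.
\end{lemma}
\begin{proof}
Let $\widehat\beta:=\sum_a\varphi_a\beta(a)$.
Then $|\widehat\beta|\le1$, $|\beta-\widehat\beta|\lesssim H$, and $|\nabla^l\widehat\beta|\lesssim H^{1-l}$ for $l\ge1$.
On a boundary face only the vertices of that face contribute, so $\widehat\beta$ is tangent to $\partial\Omega$.
Define
\[
\cL y:=(\widehat\beta{\cdot}\nabla)y-(y{\cdot}\nabla)\widehat\beta+(\DIV\widehat\beta)y .
\]
By the Leibniz rule, for every multi-index $\alpha$ of length $l\le n$,
\begin{equation}\label{eq:leibniz}
H^l\|\partial^\alpha\cL y-(\widehat\beta{\cdot}\nabla)\partial^\alpha y\|\lesssim\sum_{i\le l}[y]_i,\qquad\|\cL y-\ADV y\|\lesssim[y]_0+[y]_1 .
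\end{equation}
Let $w(t)$ be the contravariant Piola transform of $w$ by the flow of $\widehat\beta$, which solves $\partial_tw+\cL w=0$.
This flow consists of smooth diffeomorphisms of $\overline\Omega$, so $w(t)\in Z\cap H^n(\Omega)^d$.
Each $\partial^\alpha w$ solves a transport equation along $\widehat\beta$ whose source is bounded by \eqref{eq:leibniz}.
We integrate along characteristics, using $|\DIV\widehat\beta|\lesssim1$.
Gronwall's lemma first gives $\sum_{l\le n}[w(t)]_l\lesssim\|u\|$ for $|t|\le1$, and then
\[
[w(t)]_l\lesssim[w]_l+|t|\,\|u\|\qquad(0\le l\le n).
\]
This yields \eqref{eq:traj1}, because $\nu\tau_j\le H^2$ and $\tau_j\le\tau_j^{1/2}$.
The first bound in \eqref{eq:traj2} follows from \eqref{eq:leibniz}, and the second from Duhamel's formula.
For the last assertion, write $\sT_tu=\sT_t(u-w)+(\sT_tw-w(t))+w(t)$.
\end{proof}

\begin{lemma}[Discrete transport]\label{lem:transport}
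For $1\le j\le J$ and $u,v\in V_j$,
\[
|(\widetilde\sT_ju-\sT_{\tau_j}u,v)|\le C_{\sT}\tau_j\|u\|\,\|v\|\qquad\text{with }C_\sT\lesssim1.
\]
For fixed $q$, the matrix of $\widetilde\sT_j$ has $\mathcal O(N_j)$ entries, and all these matrices can be computed in $\mathcal O(N)$ operations.
\end{lemma}
\begin{proof}
(i) \emph{Displacements.}
Let $e_j$ be the smallest number such that
\[
|\Phi_{\tau_j}(x)-x-b_T|\le e_j\tau_jH_j\qquad\forall T\in\cT_j,\ \forall x\in\overline T .
\]
We have $e_0\lesssim1$, since $\tau_0\le h$.
For $0\le t\le1$, the map $\Phi_t-\mathrm{id}$ has Lipschitz constant at most $2t$.
In \eqref{eq:bT}, let $x_i:=\Phi_{i\tau_j}(x_T)$.
A point of $\overline\Omega$ nearest to $y_i$ lies within $2|y_i-x_i|$ of $x_i$, so
\[
|y_{i+1}-x_{i+1}|\le(1+4\tau_j)|y_i-x_i|+e_j\tau_jH_j .
\]
After $m_j$ steps the error is at most $\exp(4)e_j\tau_{j+1}H_j$.
Replacing $x_T$ by another point of $T$ changes the exact displacement by $\lesssim\tau_{j+1}H_{j+1}$.
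Thus $e_{j+1}\le C+\exp(4)e_j/q\le C+\frac12e_j$, and $e_j\lesssim1$ for all $j$.

(ii) \emph{Error bound.}
We have $(\sT_{\tau_j}u,v)=\int_\Omega u(x){\cdot}v(\Phi_{\tau_j}(x))\,dx$.
Let $\omega_T$ be the union of the elements that meet $T+b_T$ or $\Phi_{\tau_j}(T)$.
These sets consist of $\lesssim1$ elements and have bounded overlap, since $\Phi_{\tau_j}$ is uniformly bi-Lipschitz.
Let $x\in T$.
If $x+b_T$ is at a distance larger than $e_j\tau_jH$ from all mesh faces, it lies in the same element as $\Phi_{\tau_j}(x)$.
The two values of $v$ then differ by $\lesssim\tau_j\|v\|_{L^\infty(\omega_T)}$.
The remaining points of $T$ form a set of measure $\lesssim\tau_jH^d$.
The error is therefore
\[
\lesssim\tau_j\sum_TH^d\|u\|_{L^\infty(T)}\|v\|_{L^\infty(\omega_T)}\lesssim\tau_j\|u\|\,\|v\|.
\]

(iii) \emph{Cost.}
A Cartesian table of spacing $H_j$ locates a point in $\cT_j$ in $\mathcal O(1)$ operations, so each $b_T$ costs $\mathcal O(1)$ for fixed $q$.
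Each simplex $T+b_T$ meets $\lesssim1$ elements, and the entries are integrals of polynomials over intersections of two simplices.
\end{proof}

\subsection{Two-level comparison}\label{sec:proof.two-level}

We say that an operator $R$ on $\cH$ is \emph{$j$-controlled} if $|(Ru,v)|\lesssim\|u\|_j\|v\|_j$, and \emph{$j$-stable} if $\|Ru\|_j+\|R^*u\|_j\lesssim\|u\|_j$.
The following facts are immediate.
\begin{itemize}
\item $R$ is $j$-controlled if $\|R\|\lesssim\tau_j$, or if $R$ is symmetric and $0\le(Ru,u)\lesssim\|u\|_j^2$.
\item A $j$-controlled operator satisfies $\|Ru\|+\|R^*u\|\lesssim\|u\|_j$, and is thus $j$-stable.
\item The product, in either order, of a $j$-controlled and a $j$-stable operator is $j$-controlled.
\end{itemize}
By Lemma \ref{lem:traj}, $\sT_t$ is $j$-stable for $|t|\le\tau_j$.

\begin{lemma}[The fine operator]\label{lem:fine}
We have $\|\cA\|\lesssim1$ and $(\cA u,u)\simeq\|u\|_0^2$.
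For all $w\in Z$ and $v\in\cH$,
\begin{equation}\label{eq:consistency}
|(\cA w-\tau_0\ADV w,v)|\lesssim\big(\rho_0(w)+\tau_0^{\frac12}\|w\|\big)\|v\|_0 .
\end{equation}
Moreover, $\cA$ is $0$-stable and $\|\cA^{k+1}u\|+\|(\cA^*)^{k+1}u\|\lesssim\|u\|_0$.
\end{lemma}
\begin{proof}
Write $\tau:=\tau_0$. The adjoint $\cA^*$ is obtained by changing $\beta$ into $-\beta$, so it needs no separate treatment.

(i) \emph{Symmetric part.}
For $v\in U_0$, we claim that
\[
\tau\ra_\nu(v,v)+\tau\sigma\rs_0(v,v)\simeq h\rs_0(v,v)+\nu\tau\|\nabla_\cT v_\cT\|^2 .
\]
The upper bound follows from \eqref{eq:visc} and \eqref{eq:times}.
If $\nu<h$, the lower bound holds because $\sigma=1$ and $\tau\ge h/2$.
If $\nu\ge h$, then $\nu\tau\ge h^2/2$, and inverse inequalities give $h\rs_0(v,v)\lesssim h\delta(v)^2+h^2\|\nabla_\cT v_\cT\|^2\lesssim\tau\ra_\nu(v,v)$.
The upwind and reaction terms are nonnegative and, multiplied by $\tau$, are bounded by $h\delta(v)^2+\tau\|v\|^2$.
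Hence $(\cA v,v)\simeq\rd_0(v,v)+\tau\|v\|^2\simeq\|v\|_0^2$ by Lemma \ref{lem:norms}.
This extends to $\cH$, since $\|u-\Pi_Uu\|\le\|u-\Pi_0u\|\lesssim K_0(u)$.
In particular, the symmetric part of $\cA$ is $0$-controlled.
Together with $|\rn_h(u,v)|\lesssim h^{-1}\|u\|\|v\|$, this gives $\|\cA\|\lesssim1$.

(ii) \emph{Consistency.}
By (i), only the skew-symmetric part has to be considered, and we follow the argument of \cite{AD}.
Let $z:=\Pi_Uv$, so that $h^{1/2}\delta(z)+\tau^{1/2}\|z\|\lesssim\|v\|_0$.
Let $y:=\Pi_Uw=\Pi_0w$, so that $y_T=\pi_Tw$ and $h^{1/2}\delta(y)\lesssim[w]_{k+1}$.
Integrating by parts and inserting the single-valued unknowns $z_F$, we get
\[
(\ADV w,z_\cT)=-\sum_T\Big((w,\ADV z_T)_T+\sum_{F\in\cF_T}(\beta_{TF}w,z_F-z_T)_F\Big).
\]
We subtract this from the second line of \eqref{eq:skew}. With $\overline\beta_T$ the mean of $\beta$ on $T$,
\begin{align*}
\rn_h(y,z)-(\ADV w,z_\cT)
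&=\sum_T\big(w-y_T,((\beta-\overline\beta_T){\cdot}\nabla)z_T\big)_T\\
&\quad+\sum_T\sum_{F\in\cF_T}\big(\beta_{TF}(w-y_T-\tfrac12(y_F-y_T)),z_F-z_T\big)_F ,
\end{align*}
where $\overline\beta_T$ could be inserted because $w-y_T$ is orthogonal to $\Poly{k}(T)^d$.
The right-hand side is $\lesssim[w]_{k+1}(\|z\|+h^{-1/2}\delta(z))$.
After multiplication by $\tau\le h$, it is $\lesssim\rho_0(w)\|v\|_0$.
There remains the term
\[
\tau|(\ADV w,v-\Pi_0v)|\le\tau\|(I-\Pi_0)\ADV w\|\,\|v-\Pi_0v\|\lesssim\big([w]_{k+1}+\tau[w]_1\big)\|v\|_0 ,
\]
where we have again split $\beta$ into $\overline\beta_T$ and $\beta-\overline\beta_T$.
Since $[w]_1\lesssim\|w\|+[w]_{k+1}$, \eqref{eq:consistency} follows.

(iii) \emph{Stability and powers.}
Let $w$ be the regular part of $u$ on level $0$, let $\cL$ be as in Lemma \ref{lem:traj}, and set $w_i:=(\tau\cL)^iw$ for $0\le i\le k+1$.
We have $\DIV(\cL y)=\DIV(\widehat\beta\,\DIV y)$.
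Since $\widehat\beta$ is tangent to $\partial\Omega$, $\cL y$ has zero trace for $y\in H^2(\Omega)^d\cap H^1_0(\Omega)^d$.
Thus $w_i\in Z$.
From \eqref{eq:leibniz} and $\tau\le h$, we obtain by induction
\[
[w_i]_l\lesssim[w]_{l+i}+\tau\|u\|\qquad(l+i\le n).
\]
Combining this with $[w]_{1+i}\lesssim[w]_1+[w]_n$, $\nu\tau\le h^2$ and Lemma \ref{lem:norms}(ii), we find
\[
\rho_0(w_i)\lesssim\|u\|_0,\qquad[w_i]_0+[w_i]_1\lesssim\|u\|,\qquad\|w_{k+1}\|\lesssim\|u\|_0 .
\]
By \eqref{eq:consistency} and \eqref{eq:leibniz}, it follows that $\|\cA w_i-w_{i+1}\|\lesssim\|u\|_0$ for $i\le k$.
Since $\|\cA\|\lesssim1$ and $\|u-w\|\lesssim\|u\|_0$, we deduce that $\|\cA^iu-w_i\|\lesssim\|u\|_0$ for $i\le k+1$.
The case $i=1$ gives $\|\cA u\|_0\lesssim\|u\|_0$, and the case $i=k+1$ gives the last assertion.
\end{proof}

Bounds of powers of upwind operators by jumps also appear in the stability analysis of Runge--Kutta discontinuous Galerkin methods \cite{XZSW}.
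Here they allow the degree $r$ to be independent of $h$.

\begin{proposition}[Dissipation and consistency of the level operators]\label{prop:W}
There are $r\lesssim1$ and $c_1\lesssim1$ such that, for $0\le j\le J$, the operator $W_j-\sT_{\tau_j}$ is $j$-controlled and
\begin{equation}\label{eq:dissipation}
\|u\|^2-\|W_ju\|^2\gtrsim\|u\|_j^2\qquad\forall u\in\cH .
\end{equation}
\end{proposition}
\begin{proof}
Write $\tau:=\tau_j$.

(i) \emph{Levels $j\ge1$.}
Let $\widehat S:=I-(I-c_0S_j)\Pi_j$.
This operator is symmetric, $0\le\widehat S\le I$, and $(\widehat Su,u)\simeq K_j(u)^2$ by Lemma \ref{lem:norms}.
Take $c_1:=C_\sT+1$.
Since $\|\widetilde\sT_j\|\le1+C_\sT\tau$,
\[
\|W_ju\|^2\le\Big(1-\frac{\tau}{1+c_1}\Big)\big(\|u\|^2-(\widehat Su,u)\big),
\]
which gives \eqref{eq:dissipation}.
By Lemma \ref{lem:transport}, $W_j-\sT_\tau$ differs by an operator of norm $\lesssim\tau$ from
\[
\Pi_j\sT_\tau(I-\widehat S)-\sT_\tau=-(I-\Pi_j)\sT_\tau-\Pi_j\sT_\tau\widehat S .
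\]
This is $j$-controlled, because $I-\Pi_j$ and $\widehat S$ are $j$-controlled, while $\Pi_j$ and $\sT_\tau$ are $j$-stable.

(ii) \emph{The exponential on level $0$.}
Since $\cA$ is $0$-stable, so is $e^{s\cA}$ for $|s|\le1$. Hence
\begin{equation}\label{eq:exp}
\|u\|^2-\|e^{-\cA}u\|^2=2\int_0^1(\cA e^{-s\cA}u,e^{-s\cA}u)\,ds\gtrsim\|u\|_0^2 .
\end{equation}
Let $R:=e^{-\cA}-\sT_\tau$, let $w$ be the regular part of $u$, and let $w(t)$ be its trajectory. Then
\[
Rw=w(\tau)-\sT_\tau w-\int_0^1e^{-(1-s)\cA}\big(\cA w(s\tau)+\tau\partial_tw(s\tau)\big)\,ds .
\]
Using \eqref{eq:consistency} with the test function $e^{-(1-s)\cA^*}v$, together with \eqref{eq:traj1} and \eqref{eq:traj2}, we obtain $|(Rw,v)|\lesssim\|u\|_0\|v\|_0$.
Since $\|R\|\le2$, this implies $\|Ru\|\lesssim\|u\|_0$.
Changing $\beta$ into $-\beta$ gives $\|R^*v\|\lesssim\|v\|_0$.
The identity $(Ru,v)=(Rw,v)+(u-w,R^*v)$ now shows that $R$ is $0$-controlled.

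(iii) \emph{Truncation.}
For $r\ge2k+1$, we can write $R_r:=e^{-\cA}-W_0=\cA^{k+1}g_r(\cA)\cA^{k+1}$, where $g_r$ is the tail of a convergent power series.
As $\|\cA\|\lesssim1$, we have $\|g_r(\cA)\|\le\epsilon_r$ for a fixed sequence $\epsilon_r\to0$.
By Lemma \ref{lem:fine}, $|(R_ru,v)|\lesssim\epsilon_r\|u\|_0\|v\|_0$, so $W_0-\sT_\tau$ is $0$-controlled. Furthermore,
\[
\|W_0u\|^2-\|e^{-\cA}u\|^2=-2(R_ru,e^{-\cA}u)+\|R_ru\|^2\lesssim(\epsilon_r+\epsilon_r^2)\|u\|_0^2 .
\]
For $r$ large enough, \eqref{eq:dissipation} follows from \eqref{eq:exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two-level}]
Write $W:=W_j$, $\tau:=\tau_j$, $m:=m_j$, $\sT:=\sT_\tau$, and $u_i:=W^iu$.
By Proposition \ref{prop:W}, $W$ is $j$-stable.

(i) \emph{Error after $m$ steps.}
Let $w(t)$ be the trajectory of the regular part of $u$ \emph{on level $j+1$}, and set $w_i:=w(i\tau)$.
Lemmas \ref{lem:level} and \ref{lem:traj} give, for indices in $\{0,\dots,m\}$,
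\begin{equation}\label{eq:wi}
\|w_i\|_j+\tau^{-\frac12}\|w_{i+1}-\sT w_i\|\lesssim m^{-\frac12}\|u\|_{j+1},
\end{equation}
where we have used $\tau^{1/2}\|u\|\le m^{-1/2}\|u\|_{j+1}$.
The error $e_i:=u_i-w_i$ satisfies $e_{i+1}=We_i+g_i$ with $g_i:=(W-\sT)w_i+(\sT w_i-w_{i+1})$.
Since $W-\sT$ is $j$-controlled, \eqref{eq:wi} implies
\[
|(g_i,y)|\lesssim m^{-\frac12}\|u\|_{j+1}\|y\|_j\qquad\forall y\in\cH .
\]
We use this with $y=We_i$ and with $y=g_i$.
Together with \eqref{eq:dissipation} and Young's inequality, it gives
\[
\|e_{i+1}\|^2+c\|e_i\|_j^2\le\|e_i\|^2+Cm^{-1}\|u\|_{j+1}^2
\]
with $c\simeq1$ and $C\lesssim1$.
We sum over $i$, recalling that $\|e_0\|\lesssim\|u\|_{j+1}$ and that $\|w_i-\sT^iw_0\|\lesssim\tau_{j+1}\|u\|$.
Using \eqref{eq:wi} once more, we arrive at
\begin{equation}\label{eq:error}
\max_{0\le i\le m}\|(W^i-\sT^i)u\|^2+\sum_{i<m}\|u_i\|_j^2\lesssim\|u\|_{j+1}^2 .
\end{equation}

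(ii) \emph{Consistency in both arguments.}
Let $z(t)$ be the trajectory of the regular part of $v$ on level $j+1$, and set $z_i:=z((i-m)\tau)$.
The $z_i$ satisfy \eqref{eq:wi} with $v$ in place of $u$.
Since $\sT$ is unitary, a telescopic sum yields
\begin{align*}
((W^m-\sT^m)u,v)
&=((W^m-\sT^m)u,v-z_m)+(u,z_0-\sT^{-m}z_m)\\
&\quad+\sum_{i<m}\Big(((W-\sT)u_i,z_{i+1})+(u_i,\sT^{-1}z_{i+1}-z_i)\Big).
\end{align*}
The first term is $\lesssim\|u\|_{j+1}\|v\|_{j+1}$ by \eqref{eq:error} and Lemma \ref{lem:norms}(ii).
The second is $\lesssim\tau_{j+1}\|u\|\|v\|$ by \eqref{eq:traj2}.
The sum is $\lesssim m^{-1/2}\|v\|_{j+1}\sum_{i<m}\|u_i\|_j$, which is $\lesssim\|u\|_{j+1}\|v\|_{j+1}$ by the Cauchy--Schwarz inequality and \eqref{eq:error}.
Thus $W^m-\sT_{\tau_{j+1}}$ is $(j+1)$-controlled.
So is $W_{j+1}-\sT_{\tau_{j+1}}$, and therefore so is $X_j-Y_j=W_{j+1}-W^m$.

(iii) \emph{Coercivity.}
For any operator $M$,
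\[
2((I-M)u,u)=\|u\|^2-\|Mu\|^2+\|u-Mu\|^2 .
\]
With $M=W_{j+1}$, the coercivity of $Y_j$ follows from \eqref{eq:dissipation}.
Next, \eqref{eq:error} and Lemma \ref{lem:traj} show that $\|W^iy\|_{j+1}\lesssim\|y\|_{j+1}$ for all $y\in\cH$ and $i\le m$.
Hence $\|u_m\|_{j+1}\lesssim\|u_i\|_{j+1}$ for all $i<m$.
Averaging over $i$, then using Lemma \ref{lem:level} and \eqref{eq:dissipation}, we get
\[
\|u_m\|_{j+1}^2\lesssim\frac1m\sum_{i<m}\|u_i\|_{j+1}^2\lesssim\sum_{i<m}\|u_i\|_j^2\lesssim\|u\|^2-\|u_m\|^2 .
\]
The identity with $M=W^m$ finally gives $\|u\|_{j+1}^2\lesssim\|u_m\|_{j+1}^2+\|u-u_m\|^2\lesssim(X_ju,u)$.
\end{proof}

\subsection{Convergence and complexity}\label{sec:proof.solver}

\begin{lemma}[Polynomial acceleration]\label{lem:runge}
For every $\kappa\ge1$ there are a real polynomial $P$ and a number $\eta\in(0,\frac12]$ with the following property.
Let $X$ and $Y$ be bounded operators on a real Hilbert space with product $\langle\cdot,\cdot\rangle$, and let $\|\cdot\|_*$ be an equivalent Hilbert norm such that
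\[
\min(\langle Xu,u\rangle,\langle Yu,u\rangle)\ge\kappa^{-1}\|u\|_*^2,\qquad|\langle(X-Y)u,v\rangle|\le\kappa\|u\|_*\|v\|_* .
\]
If $\|I-BY\|_*\le\eta$, then $\|I-P(BX)BX\|_*\le\frac12$.
\end{lemma}
\begin{proof}
Every convex combination $M$ of $X$ and $Y$ is coercive, hence invertible, and $\|M^{-1}(X-Y)\|_*\le\kappa^2$.
Set $G:=Y^{-1}X$ and $\Lambda:=1+\kappa^2$, so that $\|G\|_*\le\Lambda$.
For $s\ge0$ and $M:=(X+sY)/(1+s)$,
\[
(G+s)^{-1}=\frac{M^{-1}Y}{1+s}=\frac1{1+s}\Big(I-\frac{M^{-1}(X-Y)}{1+s}\Big),
\]
so that $\|(G+s)^{-1}\|_*\le\Lambda$.
We complexify the space and let
\[
\Sigma:=\{\zeta\in\mathbb C:\ |\zeta|\le2\Lambda,\ \dist(\zeta,(-\infty,0])\ge(2\Lambda)^{-1}\}.
\]
Neumann series show that $\|(G-\zeta)^{-1}\|_*\le2\Lambda$ for all $\zeta$ outside the interior of $\Sigma$.
The compact set $\Sigma$ depends only on $\kappa$, has connected complement, and does not contain $0$.
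By Runge's theorem, $1/\zeta$ is a uniform limit of polynomials on $\Sigma$; by symmetry, these can be taken real.
Cauchy's formula on $\partial\Sigma$ then provides $P$, depending only on $\kappa$, such that $\|I-P(G)G\|_*\le\frac14$.
Finally, $\|BX-G\|_*=\|(I-BY)G\|_*\le\eta\Lambda$, and the conclusion holds for $\eta$ small enough in terms of $P$ and $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:solver}]
(i) \emph{Convergence of the cycle.}
Take $P$ and $\eta$ from Lemma \ref{lem:runge}, with $\kappa$ from Theorem \ref{thm:two-level}. They do not depend on $q$.
We prove by descending induction that
\begin{equation}\label{eq:induction}
\|I-B_j(I-W_j)\|_j\le\eta .
\end{equation}
For $j=J$, this is trivial if $qH_J>1$.
Otherwise $\tau_{J+1}>1$, so that $\tau_J\ge\frac12q^{-2k-2}$.
By \eqref{eq:dissipation}, $\|W_J^{\ell'}\|_J\lesssim\tau_J^{-1/2}(1-c\tau_J)^{\ell'/2}$ with $c\simeq1$, and it suffices to take $\ell'$ large in terms of $q$.
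Assume now that \eqref{eq:induction} holds on level $j+1$.
By Lemma \ref{lem:runge}, the operator \eqref{eq:error.op} has norm at most $2^{-\ell}$ with respect to $\|\cdot\|_{j+1}$.
By Lemma \ref{lem:level} and \eqref{eq:times}, its norm with respect to $\|\cdot\|_j$ is $\lesssim q^{k+1}2^{-\ell}$.
This is at most $\eta$ for some $\ell\lesssim\log q$.

(ii) \emph{Cost of the cycle.}
By induction, for $j\ge1$ the operator $B_j$ leaves $V_j$ invariant and is a known multiple of the identity on its orthogonal complement.
Let $\mathcal W_j$ be the cost of applying $B_j$ on $V_j$, or on $U_0$ if $j=0$.
One application of $W_j$ costs $\lesssim N_j$, and \eqref{eq:cycle} calls $B_{j+1}$ a total of $\gamma:=\ell(1+\deg P)\lesssim\log q$ times.
If $qH_J>1$, then $N_J$ is bounded in terms of $q$.
Therefore
\[
\mathcal W_J\le C(q)N_J,\qquad\mathcal W_j\le C(q)N_j+\gamma\mathcal W_{j+1}.
\]
We now fix $q$ so large that $\gamma\le\frac12q^d$.
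Then $\mathcal W_0\lesssim N\sum_j(\gamma q^{-d})^j\lesssim N$.
The setup costs $\lesssim N$ by Lemma \ref{lem:transport}.

(iii) \emph{Velocity-pressure coupling.}
Write $\tau:=\tau_0$, $D:=D_0$, and $\bS_1(v,p):=\bS(v,p)+(v,0)$.
By \eqref{eq:W0}, $I-W_0=\phi(\cA)\cA$ for a fixed polynomial $\phi$, so that $\|I-B_0\phi(\cA)\cA\|_0\le\frac12$.
By iteration, $\cA$ can be inverted on $U_0$ to any fixed accuracy in $\|\cdot\|_0$ at a cost $\mathcal O(N)$.

On $U_0\times Q_0$ we use the product $\langle(u,\pi),(v,\psi)\rangle:=(u,v)+(C_0^{-1}\pi,\psi)$ and the norm given by $\|(v,\psi)\|_*^2:=\|v\|_0^2+\|D^*\psi\|^2$.
For $\theta>0$, define
\[
X(u,\pi):=\big(\cA u-D^*\pi,\ C_0Du-\theta C_0D(\cA u-D^*\pi)\big),\qquad Y(u,\pi):=(\cA u,\pi).
\]
Then
\[
\langle X(u,\pi),(v,\psi)\rangle=(\cA u,v)-(D^*\pi,v)+(u,D^*\psi)-\theta(\cA u,D^*\psi)+\theta(D^*\pi,D^*\psi).
\]
By \eqref{eq:C} and Lemma \ref{lem:norms}, $\dist(v,\ker D)\lesssim\|v\|_0$ on $U_0$. Since $\cA$ is $0$-stable, it follows that
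\begin{equation}\label{eq:coupling}
|(v,D^*\psi)|+|(\cA v,D^*\psi)|\lesssim\|v\|_0\|D^*\psi\| .
\end{equation}
For a sufficiently small fixed $\theta$, Young's inequality shows that $X$ and $Y$ satisfy the assumptions of Lemma \ref{lem:runge} with a constant $\lesssim1$.
Hence an iteration for $X$ halves the error in $\|\cdot\|_*$ at a cost $\lesssim N$.

If $\bS_1(u,p)=(g,\chi)$, then
\[
X(u,\tau p)=(\widetilde g,\ C_0\chi-\theta C_0D\widetilde g)\qquad\text{with }\widetilde g:=\tau g+D^*C_0\chi ,
\]
and this right-hand side is computed in $\lesssim N$ operations.
Moreover, $\tau\tnorm{(u,p)}^2\simeq\|(u,\tau p)\|_*^2$ by \eqref{eq:C} and Lemma \ref{lem:fine}.
For each $\varepsilon\in(0,\frac12]$, we thus obtain a linear operator $\bB_\varepsilon$, of cost $\lesssim N\log\frac1\varepsilon$, such that $\tnorm{I-\bB_\varepsilon\bS_1}\le\varepsilon$.
In particular, $\bS_1$ is invertible.

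(iv) \emph{Removal of the shift.}
Let $E:=I-\bS_1^{-1}\bS$ and $(u',p'):=E(u,p)$, so that $\bS_1(u',p')=(u,0)$. Then
\[
Du'=0,\qquad\ra_h(u',u')+\|u'\|^2=(u,u'),\qquad\tau D^*p'=\cA u'-\tau u .
\]
In both regimes, $\ra_h(v,v)\gtrsim\mu\|v_\cT\|^2+\delta(v)^2\gtrsim\mu\|v\|^2$.
Hence $\|u'\|\le\vartheta\|u\|$, where $\vartheta:=(1+c\mu)^{-1}$ and $c\simeq1$.
Testing the last identity with $D^*p'$ and using \eqref{eq:coupling}, we get $\tau\|D^*p'\|\lesssim\|u'\|_0+\tau\|u\|\lesssim\tau^{1/2}\|u\|$.
Altogether $\tnorm{(u',p')}\lesssim\|u\|$, and so $\tnorm{E^i}\lesssim\vartheta^i$ for all $i\ge0$.

The norm $x\mapsto\sup_{i\ge0}\vartheta^{-i}\tnorm{E^ix}$ is thus uniformly equivalent to $\tnorm{\cdot}$, and $E$ contracts it by the factor $\vartheta$.
In this norm, the operator
\[
I-\bB_\varepsilon\bS=E+(I-\bB_\varepsilon\bS_1)(I-E)
\]
is bounded by $\vartheta+C\varepsilon$, which is at most $\frac12(1+\vartheta)$ for some $\varepsilon\simeq\mu$.
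We define $\bB$ by $i$ steps of the Richardson iteration preconditioned with $\bB_\varepsilon$, so that $I-\bB\bS=(I-\bB_\varepsilon\bS)^i$.
For some $i\lesssim\mu^{-1}$ we have $\tnorm{I-\bB\bS}\le\frac12$, and the cost is as stated.
\end{proof}

\appendix

\section{Solenoidal smoothing}\label{sec:smoothing}

We use the Bogovski\u{\i} operator $\mathcal B$ of the Lipschitz domain $\Omega$ \cite{GHH}.
It satisfies $\DIV\mathcal Bg=g$ when $g$ has zero mean.
It is bounded from $H_0^l(\Omega)$ to $H_0^{l+1}(\Omega)^d$ for every integer $l\ge0$, and from $H^1(\Omega)'$ to $L^2(\Omega)^d$.
For a piecewise smooth field $y$ on $\cT_j$, we set $\mathcal N(y):=\sum_{l=0}^nH^l|y|_{H^l(\cT_j)}$, with broken seminorms.

\begin{lemma}[Solenoidal smoothing]\label{lem:smoothing}
For every $v\in U_j$ there is $w\in Z\cap H^n(\Omega)^d$ such that
\[
\mathcal N(w-v_\cT)\lesssim\epsilon:=\rd_j(v,v)^{\frac12}.
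\]
\end{lemma}
\begin{proof}
(i) \emph{An exactly solenoidal field.}
By \eqref{eq:C}, there is $v'\in\ker D_j$ with $\|v-v'\|\lesssim\epsilon$.
Let $z$ be the Raviart--Thomas field of degree $k$ whose normal traces are those of the $v'_F$, and whose element moments of degree $\le k-1$ are those of the $v'_T$.
Then $\DIV z=D_jv'=0$, which implies $z\in V_j$, and the normal trace of $z$ vanishes on $\partial\Omega$.
By scaling, $\|z-v'_\cT\|\lesssim H^{1/2}\delta(v')$. Hence $\mathcal N(z-v_\cT)\lesssim\epsilon$, and
\begin{equation}\label{eq:jumps}
\sum_{F\in\cF_j^{\rm i}}\sum_{i=0}^kH^{2i+1}\|[\partial_n^iz]\|_F^2+H\|z\|_{\partial\Omega}^2\lesssim\epsilon^2 .
\end{equation}

(ii) \emph{Gluing.}
For a vertex $a$, let $\omega_a$ be its patch of elements, and let $\epsilon_a^2$ be the contribution to the left-hand side of \eqref{eq:jumps} of the faces containing $a$.
The patch is connected through faces, because $\Omega$ is Lipschitz.
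Taylor expansions normal to these faces show that the polynomials $z_{|T}$, $T\subset\omega_a$, differ from each other by $\lesssim\epsilon_a$ in $L^2(\omega_a)^d$.
Each of them is solenoidal, and has norm $\lesssim H^{-1/2}\epsilon_a$ on the boundary faces containing $a$.
After the change of variables $x\mapsto(x-a)/H$, the planes of these faces form one of finitely many configurations.
By equivalence of norms on a quotient of the space of solenoidal polynomials, there is a solenoidal $p_a\in(\Poly{k})^d$ that vanishes on these planes and satisfies $\|z-p_a\|_{\omega_a}\lesssim\epsilon_a$.

The field $w^{(1)}:=\sum_a\varphi_ap_a$ is smooth and vanishes on $\partial\Omega$.
Writing $w^{(1)}-z=\sum_a\varphi_a(p_a-z)$ shows that $\mathcal N(w^{(1)}-z)\lesssim\epsilon$.
Since $\sum_a\nabla\varphi_a=0$,
\[
\DIV w^{(1)}=\sum_{a\ne b}g_{ab},\qquad g_{ab}:=\varphi_b\nabla\varphi_a{\cdot}(p_a-p_b).
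\]

(iii) \emph{Correction at the boundary.}
The function $g:=g_{ab}$ is zero unless $[a,b]$ is an edge, and $H^{l+1}|g|_{H^l}\lesssim\epsilon_a+\epsilon_b$ for each fixed $l$.
It vanishes in a neighborhood of every boundary face that does not contain $[a,b]$.
The other boundary faces lie in at most two planes (one line if $d=2$), on which $g=0$.
If there are none, set $c_{ab}:=0$.
Otherwise, for an affine function $\xi$ and a vector $e$ with $e{\cdot}\nabla\xi=1$, define
\[
\Gamma_{\xi,e}\,g:=e\sum_{i=0}^{n-1}\frac{(-1)^i\xi^{i+1}}{(i+1)!}\partial_e^ig,
\qquad\text{so that}\qquad
g-\DIV\Gamma_{\xi,e}\,g=\frac{(-\xi)^n}{n!}\partial_e^ng .
\]
If there is one plane, let $\xi$ be the signed distance to it, $e:=\nabla\xi$, and $c_{ab}:=\Gamma_{\xi,e}\,g$.
If there are two, with signed distances $\xi$ and $\xi'$, let $(e,e')$ be the basis dual to $(\nabla\xi,\nabla\xi')$ in their span.
These vectors have length $\lesssim1$, since $\Omega$ has finitely many dihedral angles. Set
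\[
c_{ab}:=\Gamma_{\xi,e}\,g+\Gamma_{\xi',e'}\Big(\frac{(-\xi)^n}{n!}\partial_e^ng\Big).
\]
The first term has the factor $\xi$.
It also vanishes on $\{\xi'=0\}$, because $g$ does and $e$ is tangent to this plane.
The second term has both factors $\xi'$ and $\xi^n$, because $\partial_{e'}\xi=0$.
The remainder is $g-\DIV c_{ab}=(n!)^{-2}(\xi\xi')^n\partial_e^n\partial_{e'}^ng$.

In all cases, $c_{ab}$ is smooth, is supported in the support of $g$, vanishes on $\partial\Omega$, and satisfies $\mathcal N(c_{ab})\lesssim\epsilon_a+\epsilon_b$.
The function $g-\DIV c_{ab}$ vanishes on $\partial\Omega$ together with its derivatives of order $<n$.

(iv) \emph{Correction in the interior.}
The field $w^{(2)}:=w^{(1)}-\sum_{a\ne b}c_{ab}$ vanishes on $\partial\Omega$.
Since the supports have bounded overlap, $\mathcal N(w^{(2)}-z)\lesssim\epsilon$.
The function $\widehat g:=\DIV w^{(2)}=\DIV(w^{(2)}-z)$ has zero mean and belongs to $H_0^{n-1}(\Omega)$.
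Using that $w^{(2)}-z$ has zero normal trace for the second bound,
\[
H^n\|\widehat g\|_{H^{n-1}}\lesssim\epsilon,\qquad\|\widehat g\|_{H^1(\Omega)'}\le\|w^{(2)}-z\|\lesssim\epsilon .
\]
The mapping properties of $\mathcal B$ and \eqref{eq:interp} give $\mathcal N(\mathcal B\widehat g)\lesssim\epsilon$.
The field $w:=w^{(2)}-\mathcal B\widehat g$ has the required properties.
\end{proof}

\end{document}
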